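# A short proof of Holla's formula for the number of maximal subbundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of Holla's formula for the number of maximal subbundles of a general stable bundle on a curve, for all ranks, degrees and genera. On a rational nodal curve the number is a Porteous number on a smooth Quot scheme of $\mathbb P^1$. We evaluate it by shifting a chain of subsheaves one step. The proof uses no Gromov–Witten invariants, quantum cohomology, virtual classes or localization, and it does not assume any case of the Vafa–Intriligator formula.

## 1. Introduction

We work over $\mathbb C$. Fix $g\ge2$ and $0<k<r$, and put $N=k(r-k)$. For a bundle $E$ of rank $r$ on a curve, $\operatorname{Quot}^e(E)$ denotes the scheme of subsheaves $F\subset E$ of rank $k$ and degree $e$. On a nodal curve, $\deg F$ means $\chi(F)-k\chi(\mathcal O)$.

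Put $\varepsilon=(-1)^{k-1}$ and let $R$ be the set of roots of $z^r=\varepsilon$. The letter $I$ always denotes a $k$-element subset of $R$. For a symmetric polynomial $P$ in $k$ variables, $P(I)$ is its value on the elements of $I$. We write $\sigma_1,\dots,\sigma_k$ for the elementary symmetric polynomials, and set
$$
J(I)=\prod_{\rho\in I,\ \tau\in R\setminus I}(\rho-\tau)
=\frac{\prod_i r\rho_i^{\,r-1}}{\prod_{i\ne j}(\rho_i-\rho_j)},
\qquad I=\{\rho_1,\dots,\rho_k\}.
$$

**Theorem 1** (Holla [Ho, Theorem 4.2]). *Let $C$ be any smooth projective curve of genus $g$. Suppose that $kd-re=N(g-1)$, and write $d=ar-b$ with $0\le b<r$. A general stable bundle $E$ on $C$ of rank $r$ and degree $d$ has no subsheaf of rank $k$ and degree greater than $e$. The scheme $\operatorname{Quot}^e(E)$ is a reduced set of $m$ subbundles, where*
$$
m=\sum_I\sigma_k(I)^b\,J(I)^{g-1}. \tag{1}
$$
*Equivalently,*
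$$
m=\frac{r^{k(g-1)}(-1)^{(k-1)(bk-(g-1)k^2)/r}}{k!}
\sum_{\substack{\omega_1,\dots,\omega_k\ \mathrm{distinct}\\ \omega_i^r=1}}
\frac{(\omega_1\cdots\omega_k)^{b-g+1}}{\prod_{i\ne j}(\omega_i-\omega_j)^{g-1}}. \tag{2}
$$

Hirschowitz [Hi] showed that the degree $e$ is attained, so these are the maximal subbundles of $E$. His theorem is needed only to justify that name.

### Earlier proofs

The case $r=2$ goes back to Segre. The value $r^g$ for $k=1$ is due to Oxbury and to Okonek–Teleman; see [Ho] for the history. Lange–Newstead [LN] and Teixidor i Bigas [T] treated further cases. I know of three routes to the full theorem.

1. Holla defines twisted Gromov invariants using the Popa–Roth theory of Quot schemes of large degree [PR]. He reduces them to Gromov invariants of the Grassmannian and quotes the Vafa–Intriligator formula, proved in [B] and [ST] by genus reduction and quantum cohomology.
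2. Marian–Oprea [MO] prove the Vafa–Intriligator formula by virtual localization. They construct a virtual class, compute equivariant normal bundles by Grothendieck–Riemann–Roch, and sum integrals over products of symmetric powers of $C$. This method is extended in [OSX].
3. Goller [G] avoids virtual classes by constructing a weighted topological quantum field theory from Quot schemes of smooth and nodal curves. He then uses the known diagonalization of the quantum cohomology ring of the Grassmannian.

Debnath's recent extension to singular curves [De] takes Holla's formula as an input.

### What is new

The theorem is Holla's, and the contribution here is a simpler proof. It rests on two observations.

* Over the Quot schemes of $\mathbb P^1$, each flag bundle is a zero locus in the next one, with its Chern roots cyclically permuted. This gives the relations $x_i^r=\varepsilon$, which determine the integrals we need (§2). This step replaces quantum cohomology and localization.
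* All $g$ nodes of a rational curve can be treated at once, in the given degree, by one dimension count and Porteous's formula (§3). Only a finite reduced set then has to be deformed (§4). So Theorem 1 needs no induction on the genus, no passage to large degree, and no intersection theory on singular spaces.

Several ingredients have precedents. Nodal degeneration, related dimension counts, and the factor $J$ for each handle appear in Bertram [B]. Finiteness on nodal curves was studied by Bhosle [Bh]. The finite étale comparison of §4 is used in the opposite direction in [De]. Lemma 4 is well known (compare [LN]) and is proved here for completeness.

The shift in §2 is the usual rotation of a periodic lattice chain. It is a $k$-th root of the twist by $\mathcal O(p)$ used in [BDW] and [MO], and it is a Hecke correspondence of the kind studied in [MN]. I do not know an earlier proof of Proposition 2 by this method.

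### Standard tools

We use basic facts about moduli of stable bundles and Picard schemes, the irreducibility of the moduli of stable curves [DM], and the following three results.

**Deformations of subsheaves** [HL, §2.2]. For a bundle on a flat projective family of curves over $S$, the relative Quot scheme is projective over $S$. Its relative tangent space at $F\subset E$ is $\operatorname{Hom}(F,E/F)$, and it is smooth over $S$ there if $\operatorname{Ext}^1(F,E/F)=0$. On a fixed curve, if $F$ extends along a first-order deformation of $E$, then the class of that deformation is killed by the natural map
$$
\operatorname{Ext}^1(E,E)\longrightarrow\operatorname{Ext}^1(F,E/F). \tag{3}
$$

On a smooth curve, (3) is surjective because $\operatorname{Ext}^2$ vanishes. Riemann–Roch gives
$$
\chi(F,E/F)=k\deg E-r\deg F+N\chi(\mathcal O).
$$
In particular, let $V$ be a bundle of rank $r$ on $\mathbb P^1$ with $\operatorname{Ext}^1(V,V)=0$. Then each $\operatorname{Quot}^{e'}(V)$ is empty or smooth of pure dimension $k\deg V-re'+N$.

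**Kleiman's theorem** [K]. Let a connected algebraic group act transitively on a variety $M$, and let $f$ be a morphism from a smooth variety to $M$. A general translate of a smooth locally closed subvariety of $M$ is transverse to $f$.

**Porteous's formula** [F, Theorem 14.4]. Let $A\to B$ be a map of bundles of ranks $\alpha,\beta$ on a smooth projective variety. The class
$$
\det\big(c_{\beta-\kappa+j-i}(B-A)\big)_{1\le i,j\le\alpha-\kappa}
$$
comes from a class on the locus where the rank is at most $\kappa$. That class is the fundamental class on any open set where the locus has the expected codimension $(\alpha-\kappa)(\beta-\kappa)$. Consequently, suppose several such loci meet in a finite set, near which they are smooth, of expected codimension, and transverse. Then the product of their classes counts that set.

## 2. Integrals on the Quot schemes of the line

Let $Q_n=\operatorname{Quot}^{-n}(\mathcal O_{\mathbb P^1}^{\,r})$ for $n\ge0$. It is smooth and projective of dimension $rn+N$, and $Q_0$ is the Grassmannian $\operatorname{Gr}=\operatorname{Gr}(k,r)$.

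For $p\in\mathbb P^1$, the fibres $F|_p$ form a bundle of rank $k$ on $Q_n$, whose Chern classes do not depend on $p$. We regard a symmetric polynomial as a class on $Q_n$ by evaluating it on the Chern roots of $(F|_p)^*$. Classes of the wrong degree integrate to zero.

The following is the Vafa–Intriligator formula in genus zero.

**Proposition 2.** *For every symmetric polynomial $P$,*
$$
\sum_{n\ge0}\int_{Q_n}P=\sum_I\frac{P(I)}{J(I)}.
$$

*Proof.* Let $Y_n\to Q_n$ be the bundle of complete flags in $F|_p$, and put $Y_{-1}=\emptyset$. Thus $Y_n$ parametrizes chains
$$
F(-p)=F_0\subset F_1\subset\dots\subset F_k=F\subset\mathcal O^r
$$
in which each $L_i=F_i/F_{i-1}$ has length one. It is smooth of dimension $rn+\sum_{i=1}^k(r-i)$. The $L_i$ form line bundles on $Y_n$. Put $x_i=c_1(L_i^*)$, and for an arbitrary polynomial $f$ define
$$
\Lambda(f)=\sum_{n\ge0}\int_{Y_n}f(x_1,\dots,x_k).
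$$
This functional has three properties.

**(a) $\Lambda$ is antisymmetric.** A polynomial symmetric in $x_i$ and $x_{i+1}$ is pulled back from the space of chains with $F_i$ omitted. That space has smaller dimension, so the integral vanishes.

**(b) $\Lambda(x_i^rf)=\varepsilon\Lambda(f)$.** The map $L_1\subset F|_p\to\mathbb C^r$ is a section of $(L_1^*)^{\oplus r}$. It vanishes exactly when $F_1(p)\subset\mathcal O^r$, that is, when the shifted chain
$$
F_1\subset F_2\subset\dots\subset F_k\subset F_1(p)
$$
is a point of $Y_{n-1}$. Conversely, every chain $F'_\bullet$ in $Y_{n-1}$ arises in this way, from the chain $F'_{k-1}(-p)\subset F'_0\subset\dots\subset F'_{k-1}$.

Both constructions work in families, so the zero scheme is isomorphic to $Y_{n-1}$. It has codimension $r$, and therefore class $x_1^r$. The successive quotients of the shifted chain are $L_2,\dots,L_k,L_1$. Hence
$$
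\int_{Y_n}x_1^r\,f(x_1,\dots,x_k)=\int_{Y_{n-1}}f(x_k,x_1,\dots,x_{k-1}).
$$
A $k$-cycle has sign $\varepsilon$, so (a) gives (b) for $i=1$, and then for every $i$.

**(c) If $r>\alpha_1>\dots>\alpha_k\ge0$, then $\Lambda(x^\alpha)$ is $1$ for $\alpha=(r-1,\dots,r-k)$ and $0$ otherwise.** All the other monomials have degree less than $\dim Y_0$. The space $Y_0$ is a tower of projective bundles with fibres $\mathbb P^{r-1},\dots,\mathbb P^{r-k}$ and relative hyperplane classes $x_1,\dots,x_k$. So $\int_{Y_0}x_1^{r-1}\cdots x_k^{r-k}=1$.

These properties determine $\Lambda$: use (b) to make all exponents less than $r$, and (a) to order them. We claim that
$$
\Lambda(f)=\sum_{\rho\in R^k}f(\rho)\,\frac{\prod_{i<j}(\rho_j-\rho_i)}{\prod_i r\rho_i^{\,r-1}}. \tag{4}
$$
The right side clearly satisfies (a) and (b). For $0\le s\le2r-2$, the sum $\sum_{\rho\in R}\rho^s/(r\rho^{r-1})$ is $1$ if $s=r-1$ and $0$ otherwise. So for $\alpha$ as in (c), the right side of (4) at $f=x^\alpha$ is the coefficient of $\prod_i x_i^{r-1-\alpha_i}$ in $\prod_{i<j}(x_j-x_i)$. The only monomial of this Vandermonde product with increasing exponents is $x_1^0x_2^1\cdots x_k^{k-1}$, and its coefficient is $1$. Thus (c) holds as well, which proves (4).

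Finally, $\prod_{i<j}(x_i-x_j)$ is the Euler class of the relative tangent bundle of $Y_n\to Q_n$, whose fibres have Euler characteristic $k!$. Therefore
$$
\sum_n\int_{Q_n}P=\frac1{k!}\,\Lambda\Big(P\prod_{i<j}(x_i-x_j)\Big)=\sum_I\frac{P(I)}{J(I)}.\qquad\square
$$

## 3. The count on a rational nodal curve

Tensoring by a line bundle of degree $-a$ does not change the problem. So from now on
$$
d=-b,\qquad e=-n,\qquad rn=kb+N(g-1).
$$

Consider pairs $(X,E)$, where $X$ is an irreducible projective curve of arithmetic genus $g$ with at worst nodes, and $E$ is a bundle on $X$ of rank $r$ and degree $d$. Call the pair **transverse** if
$$
\operatorname{Hom}(F,E/F)=\operatorname{Ext}^1(F,E/F)=0\quad\text{for all }F\in\operatorname{Quot}^e(E).
$$
In that case $\operatorname{Quot}^e(E)$ is finite and reduced.

Let $V$ be the kernel of a surjection from $\mathcal O_{\mathbb P^1}^{\,r}$ to the skyscraper sheaf $\mathbb C^b$ at $\infty$. Then $V\cong\mathcal O^{r-b}\oplus\mathcal O(-1)^b$, so $\operatorname{Ext}^1(V,V)=0$. Hence $Q=\operatorname{Quot}^e(V)$ is smooth of dimension $gN$. It is the zero scheme of $F|_\infty\to\mathbb C^b$ in $Q_n$ and has codimension $kb$, so its class is $\sigma_k^b$.

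Choose $2g$ distinct points $p_j,q_j\in\mathbb P^1\setminus\{\infty\}$, and let $\nu:\mathbb P^1\to X_0$ identify each pair $p_j,q_j$ to a node. For $\gamma\in GL_r^{\,g}$, let $E_\gamma\subset\nu_*V$ be the sheaf of sections $s$ satisfying $\gamma_js(p_j)=s(q_j)$. It is a bundle of rank $r$ and degree $d$ on $X_0$.

**Proposition 3.** *For general $\gamma$, the pair $(X_0,E_\gamma)$ is transverse, and the number of points of $\operatorname{Quot}^e(E_\gamma)$ is the right side of (1).*

*Proof.* **Step 1: a dimension count.** For a subbundle $G\subset V$ of rank $k$, define integers $\ell$ and $t_1,\dots,t_g$ by
$$
\deg G=e+\ell,\qquad \dim\big(\gamma_jG|_{p_j}+G|_{q_j}\big)=k+t_j.
$$
The subbundles with given $\ell$ form a smooth variety of dimension $gN-r\ell$. The pairs of $k$-planes spanning a space of dimension $k+t$ form a smooth subvariety of $\operatorname{Gr}^2$ of codimension
$$
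(k-t)(r-k-t)=N-rt+t^2.
$$
Apply Kleiman's theorem to the map $G\mapsto(G|_{p_j},G|_{q_j})_j\in\operatorname{Gr}^{2g}$ and the group $GL_r^{\,2g}$. For general $\gamma$, the locus of subbundles with given $\ell\ge0$ and given $t_j$ is empty or has dimension
$$
-r\Big(\ell-\sum_j t_j\Big)-\sum_j t_j^2. \tag{5}
$$
There are finitely many cases, since $\deg G\le0$. We conclude that
$$
\ell\ge\sum_j t_j\quad\Longrightarrow\quad \ell=t_1=\dots=t_g=0. \tag{6}
$$
Let $Z\subset Q$ be the set of subbundles with $\ell=t_1=\dots=t_g=0$. The same application of Kleiman's theorem shows that $Z$ is finite and is cut out transversally by the conditions $\gamma_jG|_{p_j}=G|_{q_j}$.

**Step 2: $Z$ is the Quot scheme of $E_\gamma$.** Each $G\in Z$ glues to a subbundle of $E_\gamma$ of degree $e$. Conversely, let $F\in\operatorname{Quot}^e(E_\gamma)$, and let $G\subset V$ be the subbundle with the same generic fibre. Then $F$ lies in $F'=E_\gamma\cap\nu_*G$, which is the kernel of the surjection
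$$
\nu_*G\longrightarrow\bigoplus_j\big(\gamma_jG|_{p_j}+G|_{q_j}\big),
\qquad s\longmapsto\big(\gamma_js(p_j)-s(q_j)\big)_j.
$$
So $e\le\deg F'=e+\ell-\sum t_j$. By (6), $G$ belongs to $Z$, and $F=F'$ is the subbundle glued from $G$.

The normalization sequence of the bundle $F^*\otimes(E_\gamma/F)$ gives
$$
0\to\operatorname{Hom}(F,E_\gamma/F)\to\operatorname{Hom}(G,V/G)
\xrightarrow{\ \partial\ }\bigoplus_j\operatorname{Hom}\big(G|_{q_j},(V/G)|_{q_j}\big)
\to\operatorname{Ext}^1(F,E_\gamma/F)\to0.
$$
The map $\partial$ takes the difference of the values at $p_j$ and $q_j$, identified by $\gamma_j$. It is the differential of the conditions defining $Z$, so it is bijective by Step 1. Thus the pair is transverse.

**Step 3: $Z$ is an intersection of degeneracy loci.** Let $D_j\subset Q$ be the locus where the map
$$
(\gamma_j,1):F|_{p_j}\oplus F|_{q_j}\longrightarrow\mathbb C^r
$$
has rank at most $k$. Its expected codimension is $N$. On the open set of subbundles, it is the subscheme $\gamma_jF|_{p_j}=F|_{q_j}$.

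Let $F\in\bigcap_jD_j$, and let $G$ be its saturation in $V$. The image of the displayed map has codimension at least $t_j$ in $\gamma_jG|_{p_j}+G|_{q_j}$. So the lengths of $G/F$ at $p_j$ and $q_j$ add up to at least $t_j$. Hence $\ell\ge\sum t_j$, and (6) gives $F=G\in Z$.

The $D_j$ therefore meet exactly in $Z$, and they meet transversally. Porteous's formula and Proposition 2 give
$$
\#Z=\int_QH^g=\int_{Q_n}\sigma_k^bH^g=\sum_I\frac{\sigma_k(I)^bH(I)^g}{J(I)}, \tag{7}
$$
where
$$
H=\det(h_{r-k+j-i})_{1\le i,j\le k},\qquad
\sum_s h_sz^{-s}=\prod_{i=1}^k(1-x_i/z)^{-2}.
$$

**Step 4: $H(I)=J(I)$.** Let $I=\{\rho_1,\dots,\rho_k\}$, and factor $z^r-\varepsilon=u(z)v(z)$ with $u=\prod_l(z-\rho_l)$. Write $\operatorname{Res}$ for the sum of the finite residues, which is the coefficient of $z^{-1}$ in the expansion at infinity. Then
$$
h_{r-k+j-i}(I)=\operatorname{Res}\frac{z^r\,z^{k-i}z^{j-1}}{u^2}
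=\operatorname{Res}\frac{v\,z^{k-i}z^{j-1}}{u}
=\sum_l\rho_l^{\,k-i}\,\frac{v(\rho_l)}{u'(\rho_l)}\,\rho_l^{\,j-1}.
$$
In the middle equality we replaced $z^r$ by $z^r-\varepsilon$. This is allowed because $z^{k-i}z^{j-1}/u^2=O(z^{-2})$ at infinity.

So the matrix defining $H(I)$ is a product of a Vandermonde matrix, a diagonal matrix and a second Vandermonde matrix. The two Vandermonde determinants multiply to $\prod_{l\ne l'}(\rho_l-\rho_{l'})=\prod_lu'(\rho_l)$. Hence $H(I)=\prod_lv(\rho_l)=J(I)$, and (7) becomes (1). $\square$

## 4. Passing to a smooth curve

**Lemma 4.** *Fix an integer $e'$. For a general stable bundle $E$ on $C$, every $F\in\operatorname{Quot}^{e'}(E)$ has $\operatorname{Ext}^1(F,E/F)=0$.*

*Proof.* Take a variety $S$ that is étale over the moduli space of stable bundles and carries a universal bundle. Then $T_sS=\operatorname{Ext}^1(E_s,E_s)$. By the algebraic Sard theorem [Ha, III.10.6], the map from the relative Quot scheme to $S$ is surjective on Zariski tangent spaces at every point over a general $s$. At such a point the map (3) is zero. It is also surjective, so its target vanishes. $\square$

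**Lemma 5.** *The number $\#\operatorname{Quot}^e(E)$ is the same for all transverse pairs $(X,E)$.*

*Proof.* Suppose first that two transverse pairs occur in a family over an irreducible variety $S$. The relative Quot scheme is proper over $S$, and étale at every point of the two fibres. So it is finite étale over a Zariski neighbourhood of each of the two points of $S$. These neighbourhoods meet, so the two numbers agree.

Such a family always exists, by the following standard construction. By [DM], all irreducible stable curves of genus $g$ occur in one projective family of such curves over an irreducible variety $B$. Replace $B$ by the space of smooth points of the fibres, so that the family has a section $y$ through smooth points.

Choose $M$ with $d+rM>0$ such that $E(My)$ is globally generated for both pairs. Linear dependence of $r-1$ vectors in $\mathbb C^r$ has codimension two, so $r-1$ general sections are independent at every point of the curve. Both bundles are therefore given by extensions
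$$
0\to\mathcal O^{r-1}\to E(My)\to L\to0,
$$
with $L$ a line bundle of degree $d+rM$.

The relative Picard scheme in this degree is smooth over $B$ with irreducible fibres, and it carries a universal line bundle [BLR, Chapters 8–9]. Since $H^0(L^{-1})=0$, the extension spaces $H^1(L^{-1})^{\oplus(r-1)}$ form a vector bundle over it. The total space $S$ of this bundle is irreducible. The universal extension, twisted by $\mathcal O(-My)$, is the required family. $\square$

**Proof of Theorem 1.** Apply Lemma 4 in degrees $e+1$ and $e$.

In degree $e+1$ we have $\chi(F,E/F)=-r<0$, so there are no such subsheaves. There are then none of higher degree, since any such subsheaf contains one of degree $e+1$. In particular, every $F\in\operatorname{Quot}^e(E)$ is a subbundle.

In degree $e$ we have $\chi(F,E/F)=0$, so $(C,E)$ is transverse. Lemma 5 and Proposition 3 now give (1).

To obtain (2), fix $\zeta\in R$ and write $\rho_i=\zeta\omega_i$ with $\omega_i^r=1$. The summand of (1) is homogeneous of degree $kb+N(g-1)=rn$ in the $\rho_i$. It therefore equals
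$$
\varepsilon^n\,r^{k(g-1)}\,\frac{(\omega_1\cdots\omega_k)^{b-g+1}}{\prod_{i\ne j}(\omega_i-\omega_j)^{g-1}}.
$$
Finally, $n=(bk-(g-1)k^2)/r+k(g-1)$ and $\varepsilon^k=1$, so $\varepsilon^n$ is the sign in (2). $\square$

**Example.** For $k=1$, each of the $r$ terms is $r^{g-1}$, so $m=r^g$. For $(r,k,g)=(4,2,2)$, four subsets have $(J,\sigma_k^2)=(8,1)$ and two have $(J,\sigma_k^2)=(-4,-1)$. This gives $m=24$ for $b=0$ and $m=40$ for $b=2$.

## 5. Complement: all twisted Gromov invariants

The proof of Theorem 1 is complete. Adding point conditions to the same argument evaluates all of Holla's twisted invariants $N_{d,e}(P)$.

**Theorem 6.** *Let $d=ar-b$ with $0\le b<r$, and let $e$ be any integer with $\delta=kd-re-N(g-1)\ge0$. Let $E$ be a general stable bundle of rank $r$ and degree $d$ on $C$. Let $P$ be a homogeneous symmetric polynomial of degree $\delta$, evaluated on the Chern roots of $(F|_y)^*$ for some $y\in C$. Then*
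$$
N_{d,e}(P):=\int_{\operatorname{Quot}^e(E)}P=\sum_IP(I)\,\sigma_k(I)^b\,J(I)^{g-1}.
$$
*In particular, Holla's comparison formula $N_{d,e}(P)=N_{0,e-ak}(\sigma_k^bP)$ holds.*

*Proof.* By Lemma 4, $\operatorname{Quot}^e(E)$ is smooth of dimension $\delta$. We may assume that $d=-b$ and $P=\sigma_{w_1}\cdots\sigma_{w_s}$.

Equip each pair $(X,E)$ with distinct smooth points $y_1,\dots,y_s$ and linear maps $\lambda_i:E|_{y_i}\to\mathbb C^{k-w_i+1}$. Let $W\subset\operatorname{Quot}^e(E)$ be the closed subscheme where none of the induced maps $F|_{y_i}\to\mathbb C^{k-w_i+1}$ is surjective. The $i$-th condition has Porteous class $\sigma_{w_i}$. On $\operatorname{Gr}$, for general $\lambda_i$, its corank-one stratum is smooth of codimension $w_i$, and its other rank strata have larger codimension.

Run §3 with $y_i\ne\infty$ and with general $\gamma$ and $\lambda_i$. Now $\dim Q=gN+\delta$. In Steps 2 and 3, let $T$ be the set of $i$ for which $F$ and $G$ differ at $y_i$. The same length counts give $\ell-\sum t_j\ge|T|$, and $G$ satisfies the $i$-th condition for each $i\notin T$. The dimension (5) is replaced by at most
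$$
-r\Big(\ell-\sum t_j\Big)-\sum t_j^2+\sum_{i\in T}w_i
\ \le\ -(r-k)\Big(\ell-\sum t_j\Big)-\sum t_j^2.
$$
So again $\ell=t_1=\dots=t_g=0$. By Kleiman's theorem, $W$ consists of finitely many subbundles, at which the point conditions have corank one and all the node and point conditions are transverse. As in (7),
$$
\#W=\int_QPH^g=\sum_IP(I)\,\sigma_k(I)^bJ(I)^{g-1}.
$$

Take an irreducible family containing $(X_0,E_\gamma)$ and $(C,E)$, as in Lemma 5. Enlarge its base $S$ to parametrize the $y_i$ and $\lambda_i$ as well; it remains irreducible. At the points just counted, $\partial$ is surjective, so the relative Quot scheme is smooth over $S$ of relative dimension $\delta$. Near these points the relative version of $W$ is cut out by $\delta$ equations whose differentials are independent on the fibre. It is proper over $S$, so it is finite étale over a neighbourhood $U$ of the nodal pair.

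There is also a neighbourhood $U'$ of $(C,E)$ over which the curves are smooth and the relative Quot scheme is smooth and proper of relative dimension $\delta$. The integral of $P$ is constant on $U'$. At a point of $U\cap U'$ it equals $\#W$, by Porteous's formula. $\square$
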